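\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{KDT}{Koebe distortion theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bd}{\partial}
\newcommand{\dimhyp}{\dim_{hyp}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ind}{ind}
\renewcommand{\Im}{\textup{Im}}

\begin{document}

\title[Dimension of boundaries of basins of infinite degree]{On the dimension of the boundaries of basins of infinite degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an entire map from the Eremenko--Lyubich class $\mathcal B$, and let $U$ be a $p$-periodic Fatou component, such that $f^p|_U$ has infinite degree and its singular values lie in a compact subset of $U$. We give a short proof that the hyperbolic dimension of the boundary of $U$, and of every component eventually mapped into $U$, exceeds~$1$. For attracting basins this is the main theorem of a paper by Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik. The same argument covers parabolic basins, without their additional condition on the parabolic point.
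\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Let $f\colon\C\to\C$ be a transcendental entire function. Its \emph{Fatou set} $\mathcal F(f)$ is the largest open set on which the iterates $f^n$ form a normal family, and its \emph{Julia set} is $J(f)=\C\setminus\mathcal F(f)$. The \emph{basin} of an attracting periodic point $\zeta$ consists of the points whose orbits converge to the cycle of $\zeta$. It is a union of components of $\mathcal F(f)$, and those which meet the cycle are called \emph{immediate}. We denote by $\Sing(g)$ the set of critical and asymptotic values of a holomorphic map $g$. The transcendental entire maps $f$ with $\Sing(f)$ bounded form the \emph{Eremenko--Lyubich class}~$\mathcal B$.

A compact set $X$ is an \emph{expanding conformal repeller} for $f$ if $f(X)\subset X$ and $|(f^q)'|>1$ on $X$ for some $q\ge1$. For a Fatou component $U$ of period $p$, the \emph{hyperbolic dimension} $\dimhyp\bd U$ is the supremum of the Hausdorff dimensions $\dim_H X$ of such repellers $X\subset\bd U$ for $f^p$. The boundary of a strictly preperiodic component is not invariant in general. There one counts the images of these repellers under inverse branches of the iterates of $f$, as is done implicitly in \cite[Section~3]{BKMPZ}. In both cases $\dimhyp\le\dim_H$.

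Stallard \cite{stallard} proved that $\dim_H J(f)>1$ for all $f\in\mathcal B$, and Bara\'nski, Karpi\'nska and Zdunik \cite{logtract} showed that $J(f)$ even contains a repeller of dimension larger than~$1$. The analogous problem for the boundary of a single Fatou component goes back to Hamilton \cite[Problem~2.76]{hayman}. For rational maps, the boundary of a simply connected immediate basin has dimension larger than $1$ unless it is a circle or a circular arc. This is due to Zdunik \cite{zdunik} and Przytycki \cite{przytycki} in the attracting case, while the parabolic case is treated in a recent preprint by Gao and Xu \cite{gaoxu}. Attracting basins of exponential maps were studied in \cite{basexp}. For general maps from class $\mathcal B$, Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik obtained the following result \cite[Theorem~A]{BKMPZ}.

\begin{thmA}
Let $\zeta$ be an attracting periodic point of period $p\ge1$ of a map $f\in\mathcal B$. Assume that its basin has an immediate component $U$ such that $\deg f^p|_U=\infty$ and $\overline{\Sing(f^p|_U)}$ is a compact subset of $U$. Then $\dimhyp\bd U'>1$ for every component $U'$ of the basin of $\zeta$.
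\end{thmA}

The aim of this paper is to give a short proof of Theorem~A. The attracting point plays no role in the argument, so we obtain a more general statement.

\begin{thmB}
Let $f\in\mathcal B$ and let $U$ be a Fatou component with $f^p(U)\subset U$ for some $p\ge 1$, such that $\deg f^p|_U=\infty$ and $\overline{\Sing(f^p|_U)}$ is a compact subset of $U$. Then for every $r>0$ the set $\{z\in\bd U:|z|>r\}$ contains an expanding conformal repeller $X$ for $f^p$ with $\dim_H X>1$.

Moreover, given a Fatou component $U'$ and $k\ge1$ with $f^k(U')\subset U$, one can choose $X$ so that some branch of $f^{-k}$, defined on a domain containing $X$, maps $X$ into $\bd U'$.
\end{thmB}

\begin{remark}
Theorem~B applies to the basin of a parabolic periodic point $\zeta$. It shows that the hypothesis $\zeta\notin\overline{\Sing(f^p)}$ in \cite[Theorem~B]{BKMPZ} can be dropped.
\end{remark}

Several ingredients of the proof come from earlier work. Estimating a sum of derivatives from below by the length of a curve crossing a given region is the method of \cite{logtract}. From \cite{BKMPZ} we take the infinite covering over an annulus in $U$, the chain of preimages which it provides, and the idea of pulling chains back by iterates of one inverse branch. Fundamental domains are a standard tool in class $\mathcal B$ (see \cite[Section~2]{rempe}), and their fixed points were considered in \cite{BF}. Compositions of the form $h^m\circ g$ with varying $m$ are familiar from inducing, see e.g.~\cite{MU}.

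The simplification has two sources. First, we slit a neighbourhood of infinity along a curve in $U$ running parallel to the chain. Then all the inverse branches we need preserve one connected subset of $U$, which forces the repeller to lie in $\bd U$. This replaces the two logarithmic lifts, the tree of curves and the comparison of the lifts in \cite[Sections~5--6]{BKMPZ}. Second, we use a single chain together with \emph{all} its pullbacks, so the relevant series of derivatives diverges. This replaces the construction of many chains with a common return time in \cite[Sections~7--8]{BKMPZ}. No result of \cite{BKMPZ} or \cite{logtract} is used.

Section~\ref{sec:prelim} lists the standard facts on which we rely, and Section~\ref{sec:summary} outlines the argument. The construction is carried out in Sections~\ref{sec:structure}--\ref{sec:system}, and the two theorems are deduced in Section~\ref{sec:proofs}.

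\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Closures and boundaries are taken in $\C$. We write $\D(z,r)$ for the open disc with centre $z$ and radius $r$, and $\D=\D(0,1)$. The winding number of a closed curve $\gamma$ around $z$ is $\ind(\gamma,z)$. For $a>0$ we set
\[
S_a=\{w\in\C:0<\Im(w)<a\}.
\]

\subsection{Distortion of univalent maps}
We use Koebe's theorem in the following form.

\begin{KDT}
Let $L$ be a compact subset of a simply connected domain $G\subsetneq\C$. There is $C>0$ such that for every univalent map $g\colon G\to\C$ and all $z_0,z_1,z_2\in L$,
\[
C^{-1}|g'(z_0)|\,|z_1-z_2|\le|g(z_1)-g(z_2)|\le C|g'(z_0)|\,|z_1-z_2|.
\]
\end{KDT}

Indeed, the univalent maps on $G$ normalized at one point form a compact family, and the difference quotient, extended by $g'$ to the diagonal, is a continuous non-vanishing function of $(g,z_1,z_2)$.

\subsection{Iterated function systems}
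The \emph{attractor} of a finite family of contractions $\phi_i\colon K\to K$ of a compact set $K\subset\C$ is the unique non-empty compact set $\Lambda\subset K$ with $\Lambda=\bigcup_i\phi_i(\Lambda)$. It is contained in every non-empty compact subset of $K$ which is mapped into itself by all $\phi_i$.

\begin{proposition}[{see \cite[Proposition~9.7]{falconer}}]\label{prop:dim}
Suppose that the sets $\phi_i(K)$ are pairwise disjoint and $|\phi_i(z_1)-\phi_i(z_2)|\ge b_i|z_1-z_2|$ for $z_1,z_2\in K$, where $b_i>0$. Then $\dim_H\Lambda\ge s$, where $\sum_ib_i^s=1$. In particular, $\dim_H\Lambda>1$ if $\sum_ib_i>1$.
\end{proposition}

\subsection{Facts on entire functions}
A holomorphic map is a covering over any domain in its target which contains no critical or asymptotic values. Class $\mathcal B$ is closed under iteration. Periodic Fatou components of transcendental entire maps are simply connected \cite{baker}. We also need the following two facts.

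\begin{proposition}[{see \cite[Proposition~2.8]{BFR}}]\label{prop:degree}
Let $f$ be a non-constant entire map, $U$ a simply connected domain and $V$ a component of $f^{-1}(U)$. Then either $f\colon V\to U$ is proper, and so onto and of finite degree, or all points of $U$, except at most one, have infinitely many preimages in $V$.
\end{proposition}

\begin{proposition}[{see \cite[Lemma~1]{EL}}]\label{prop:EL}
For $f\in\mathcal B$ there is $R_0>0$ such that $\overline{\Sing(f)}\subset\D(0,R_0)$ and
\begin{equation}\label{eq:EL}
|zf'(z)|\ge2|f(z)|\qquad\text{whenever }|f(z)|>R_0.
\end{equation}
\end{proposition}

Inequality \eqref{eq:EL} says that on $\{|z|>R_0\}$ the inverse branches of $f$ shrink the cylindrical metric $|dz|/|z|$ at least by half.

\section{Summary of the proof}\label{sec:summary}

Until Section~\ref{sec:proofs} we work under the hypotheses of Theorem~B with $p=1$.

In Section~\ref{sec:structure} we find a univalent map $\Psi$ from a horizontal strip into $U$, such that $f\circ\Psi$ has period~$1$. In Section~\ref{sec:branches} we use it to define a slit neighbourhood $\Omega$ of infinity, a component $A$ of $U\cap\Omega$, a point $u\in A$, and inverse branches $g_n$, $n\ge N$, of $f$ which preserve both $\Omega$ and $A$. The points $g_n(u)=\Psi(w_0+n)$ form a chain tending to infinity.

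In Section~\ref{sec:system} we apply to this chain the iterates of $h=g_N$, which converge to a point $\xi\in\Omega$. For every large $m$, the image of the chain under $h^m$ starts near $\xi$ and still tends to infinity, so it crosses a fixed annulus around $\xi$. By Koebe's theorem, each crossing contributes a definite amount to the sum of the derivatives of those maps $h^m\circ g_n$ which send a small disc around $\xi$ into itself. Hence this sum is infinite, and Proposition~\ref{prop:dim} applies to a finite subsystem.

\section{Structure of invariant components of infinite degree}\label{sec:structure}

Since $U$ is a component of $f^{-1}(U)$ and $\deg f|_U=\infty$, Proposition~\ref{prop:degree} provides a point $c\in U$ with infinitely many preimages in $U$. Take a Riemann map $\varphi\colon\D\to U$ with $\varphi(0)=c$ and set
\[
\tau(w)=\varphi(e^{2\pi iw}),\qquad\Im(w)>0.
\]
Fix $a>0$ so small that the annulus $\tau(S_{2a})=\varphi(\{e^{-4\pi a}<|z|<1\})$ is disjoint from the compact set $\overline{\Sing(f|_U)}$. Then $f|_U$ is a covering over this annulus. As $S_{2a}$ is simply connected, $\tau$ lifts to a holomorphic map
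\[
\Psi\colon S_{2a}\to U,\qquad f\circ\Psi=\tau.
\]

\begin{lemma}\label{lem:Psi}
The map $\Psi$ is univalent, and $\Psi(w+n)\to\infty$ as $n\to+\infty$, $n\in\mathbb N$, uniformly for $w$ in compact subsets of $S_{2a}$.
\end{lemma}

\begin{proof}
Suppose $\Psi(w_1)=\Psi(w_2)$ with $w_1\ne w_2$. Then $\tau(w_1)=\tau(w_2)$, so $d=w_2-w_1$ is an integer, which we may assume to be positive. By uniqueness of lifts, $\Psi(w+d)=\Psi(w)$ for all $w$. Hence
\[
\gamma_t(s)=\Psi(s+it),\qquad s\in[0,d],\quad t\in(0,2a),
\]
is a continuous family of closed curves in $U\setminus f^{-1}(c)$, and $f\circ\gamma_t$ winds $d$ times around $c$. By the argument principle,
\[
d=\sum_{z\in f^{-1}(c)}\ind(\gamma_t,z),
\]
where the preimages are repeated according to multiplicity. Each term is independent of $t$. The terms with $z\notin U$ vanish, because $U$ is simply connected. Any two points of $f^{-1}(c)\cap U$ can be joined by a path in $U$, and this path misses $\gamma_t$ for small $t$, since $f\circ\gamma_t$ leaves every compact subset of $U$ as $t\to0$. Thus the infinitely many terms with $z\in U$ are all equal, and their sum cannot be a positive integer. This contradiction shows that $\Psi$ is univalent.

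Consequently, for fixed $w$ the points $\Psi(w+n)$ are distinct solutions of the equation $f(z)=\tau(w)$, so they tend to infinity. The maps $w\mapsto\Psi(w+n)$ take values in $U$, so by Montel's theorem the convergence is locally uniform.
\end{proof}

\section{Inverse branches on a slit domain}\label{sec:branches}

\subsection{\boldmath The domain $\Omega$}
Take any $R>R_0$ so large that $\D(0,R)$ contains the point $\Psi(ia)$ and the compact set $U\setminus\tau(S_a)$. By Lemma~\ref{lem:Psi}, the curve $s\mapsto\Psi(s+ia)$, $s\ge0$, is simple, analytic and tends to infinity. Let $\delta$ be its tail, starting from its last point on the circle $\bd\D(0,R)$, and define
\[
\Omega=\C\setminus\big(\overline{\D(0,R)}\cup\delta\big).
\]
This is a simply connected domain disjoint from $\overline{\Sing(f)}$. Therefore $f$ maps each component of $f^{-1}(\Omega)$ conformally onto $\Omega$. These components are called \emph{fundamental domains}. The following property is well known.

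\begin{lemma}\label{lem:fund}
All but finitely many fundamental domains have their closures contained in $\Omega$.
\end{lemma}

\begin{proof}
The closures lie in the closed set $f^{-1}(\overline\Omega)$. This set is disjoint from $\delta$, since $f(\delta)\subset\tau(\R+ia)\subset\D(0,R)$. If $z\in f^{-1}(\overline\Omega)$, then $f'(z)\ne0$, and every small disc centred at $f(z)$ meets $\Omega$ in at most two components. So some neighbourhood of $z$ meets at most two fundamental domains. By compactness, only finitely many of the closures meet $\overline{\D(0,R)}$.
\end{proof}

\subsection{\boldmath The set $A$ and the branches $g_n$}
As $\Psi$ is univalent, $\Psi(S_a)$ is disjoint from $\delta$. Hence, by Lemma~\ref{lem:Psi}, for every compact set $L\subset S_a$,
\begin{equation}\label{eq:tail}
\Psi(L+n)\subset U\cap\Omega\qquad\text{for all large }n.
\end{equation}
In particular, the points $\Psi(s+ia/2)$, for all large real $s$, lie in one component of $U\cap\Omega$. Denote this component by $A$ and fix a point $u\in A$. Since $u\in U$ and $|u|>R$, we have $u=\tau(w_0)$ for some $w_0\in S_a$. Choose an open rectangle $Q$, relatively compact in $S_a$, which contains $w_0$, $w_0+1$ and $ia/2$.

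The points $\Psi(w_0+n)$ are distinct preimages of $u$. Let $g_n$ be the branch of $f^{-1}$ on $\Omega$ with
\[
g_n(u)=\Psi(w_0+n).
\]
The sets $g_n(\Omega)$ are distinct fundamental domains, so they are pairwise disjoint.

\begin{lemma}\label{lem:A}
There is $N$ such that for every $n\ge N$,
\[
\overline{g_n(\Omega)}\subset\Omega,\qquad\Psi(Q+n)\subset A,\qquad g_n(A)\subset A.
\]
\end{lemma}

\begin{proof}
Let $n$ be large. The first inclusion follows from Lemma~\ref{lem:fund}. By \eqref{eq:tail}, $\Psi(Q+n)$ is a connected subset of $U\cap\Omega$. It contains $\Psi(n+ia/2)\in A$, which gives the second inclusion. Finally, $g_n(A)$ is a connected subset of $\mathcal F(f)\cap\Omega$ containing $\Psi(w_0+n)\in A$. So it lies in $U\cap\Omega$, and hence in $A$.
\end{proof}

\section{Construction of an iterated function system}\label{sec:system}

Set $h=g_N$ and consider the univalent maps
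\[
\phi_{m,n}=h^m\circ g_n\colon\Omega\to\Omega,\qquad m\ge0,\quad n>N.
\]
Their images are pairwise disjoint. Indeed, a point $z\in\phi_{m,n}(\Omega)$ determines $m$ as the first time at which its orbit is outside $h(\Omega)$, and then determines $n$ by the condition $f^m(z)\in g_n(\Omega)$.

\begin{lemma}\label{lem:xi}
There is $\xi\in\Omega\cap\overline A$ such that $h^m(z)\to\xi$ as $m\to\infty$ for every $z\in\Omega$.
\end{lemma}

\begin{proof}
Join two points $z,z'\in\Omega$ by a smooth curve in $\Omega$. By \eqref{eq:EL}, its image under $h^m$ has cylindrical length $O(2^{-m})$. Taking $z'=h(z)$, we see that $h^m(z)$ converges in $\C\setminus\{0\}$, where the cylindrical metric is complete. Taking $z'$ arbitrary, we see that the limit $\xi$ does not depend on $z$. By Lemma~\ref{lem:A}, $\xi\in\overline{h(\Omega)}\subset\Omega$ and $\xi=\lim_{m\to\infty} h^m(u)\in\overline A$.
\end{proof}

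Fix $\varepsilon>0$ such that
\[
K=\overline{\D(\xi,3\varepsilon)}\subset\Omega,
\]
and let
\[
\mathcal N_m=\{n>N:\phi_{m,n}(u)\in\D(\xi,2\varepsilon)\}.
\]
Koebe's theorem on $\Omega$ gives $C_1>0$, independent of $m$ and $n$, such that
\begin{equation}\label{eq:Lip}
C_1^{-1}|\phi_{m,n}'(u)|\le\frac{|\phi_{m,n}(z_1)-\phi_{m,n}(z_2)|}{|z_1-z_2|}\le C_1|\phi_{m,n}'(u)|
\end{equation}
for all distinct $z_1,z_2\in K\cup\{u\}$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:main}
There are $m_0$ and $C_2>0$ such that for every $m\ge m_0$ the maps $\phi_{m,n}$, $n\in\mathcal N_m$, are contractions of $K$ into itself, and
\[
\sum_{n\in\mathcal N_m}|\phi_{m,n}'(u)|\ge\frac{\varepsilon}{C_2}.
\]
\end{lemma}

\begin{proof}
For $n\in\mathcal N_m$, inequality \eqref{eq:EL} gives
\[
|\phi_{m,n}'(u)|\le\frac{|\phi_{m,n}(u)|}{2^{m+1}|u|}\le\frac{|\xi|+2\varepsilon}{2^{m+1}|u|}.
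\]
By \eqref{eq:Lip}, if $m$ is large, then for all $n\in\mathcal N_m$ the map $\phi_{m,n}$ is a contraction on $K$ and $\phi_{m,n}(K)\subset\D(\phi_{m,n}(u),\varepsilon)\subset K$.

To estimate the sum, consider for $m\ge0$ and $n>N$ the map $w\mapsto h^m(\Psi(w+n))$. By Lemmas~\ref{lem:Psi} and~\ref{lem:A}, it is defined and univalent on $Q$. It sends $w_0$ to $\phi_{m,n}(u)$ and $w_0+1$ to $\phi_{m,n+1}(u)$. Near $w_0$ it coincides with $\phi_{m,n}\circ\tau$, so its derivative at $w_0$ is $\phi_{m,n}'(u)\tau'(w_0)$. Koebe's theorem on $Q$ now gives $C_2>0$, independent of $m$ and $n$, such that
\begin{equation}\label{eq:step}
|\phi_{m,n+1}(u)-\phi_{m,n}(u)|\le C_2|\phi_{m,n}'(u)|.
\end{equation}

By Lemma~\ref{lem:xi}, $\phi_{m,N+1}(u)\in\D(\xi,\varepsilon)$ for all large $m$. Fix such an $m$. The entire function $f^m$ is bounded on $K$, whereas $f^m(\phi_{m,n}(u))=\Psi(w_0+n)\to\infty$ as $n\to\infty$. So there is a least $l>N+1$ with $\phi_{m,l}(u)\notin\D(\xi,2\varepsilon)$. Then $N+1,\ldots,l-1\in\mathcal N_m$, and by \eqref{eq:step},
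\[
\varepsilon\le|\phi_{m,l}(u)-\phi_{m,N+1}(u)|\le\sum_{n=N+1}^{l-1}|\phi_{m,n+1}(u)-\phi_{m,n}(u)|\le C_2\sum_{n\in\mathcal N_m}|\phi_{m,n}'(u)|.\qedhere
\]
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\textup{B}]
Assume first $p=1$ and carry out the above construction with $R>r$. Summing the inequality of Lemma~\ref{lem:main} over $m\ge m_0$ gives a divergent series. Hence there is a finite set $\mathcal K$ of pairs $(m,n)$ with $m\ge m_0$ and $n\in\mathcal N_m$, such that
\[
\sum_{(m,n)\in\mathcal K}C_1^{-1}|\phi_{m,n}'(u)|>1.
\]
The contractions $\phi_{m,n}\colon K\to K$, $(m,n)\in\mathcal K$, have pairwise disjoint images. By \eqref{eq:Lip} and Proposition~\ref{prop:dim}, their attractor $\Lambda$ satisfies $\dim_H\Lambda>1$.

By Lemma~\ref{lem:A} and continuity, every $g_n$, $n\ge N$, maps $\Omega\cap\overline A$ into itself. So the compact set $K\cap\overline A$, which contains $\xi$, is mapped into itself by our contractions, and therefore contains $\Lambda$. It follows that
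\[
X=\bigcup_{(m,n)\in\mathcal K}\ \bigcup_{j=0}^m\phi_{j,n}(\Lambda)
\]
is a compact subset of $\Omega\cap\overline A$. It contains $\Lambda$, so $\dim_HX>1$. We have $f(X)\subset X$, because $f\circ\phi_{j,n}=\phi_{j-1,n}$ for $j\ge1$ and $f\circ\phi_{0,n}$ is the identity. By \eqref{eq:EL},
\[
|(f^q)'(z)|\ge2^q\,\frac{|f^q(z)|}{|z|}\ge\frac{2^qR}{\max_{x\in X}|x|}\qquad\text{for }z\in X,\ q\ge1.
\]
Thus $X$ is an expanding conformal repeller. The orbits in $X$ are bounded while the derivatives along them tend to infinity, so $X\subset J(f)$. Hence $X\subset\overline U\cap J(f)=\bd U$.

For arbitrary $p$, apply this to $f^p\in\mathcal B$, which has the same Fatou set as $f$. This proves the first assertion.

For the second one, choose $R$ so large that also $\overline{\Sing(f^k)}\subset\D(0,R)$. Since $U'$ is a component of $f^{-k}(U)$, Proposition~\ref{prop:degree} shows that $f^k(U')$ meets the open set $A\subset U$. So some branch $\chi$ of $f^{-k}$ on $\Omega$ sends a point of $A$ into $U'$. As $\chi(A)$ is a connected subset of $\mathcal F(f)$, it lies in $U'$. Since $X\subset\Omega\cap\overline A\cap J(f)$, we conclude that $\chi(X)\subset\overline{U'}\cap J(f)=\bd U'$.
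\end{proof}

\begin{proof}[Proof of Theorem~\textup{A}]
Theorem~B gives a repeller $X\subset\bd U$ for $f^p$ with $\dim_HX>1$. Every other immediate component $U'$ contains $f^j(U)$ for some $0<j<p$. As $(f^j)'$ does not vanish on $X$, the chain rule shows that $f^j(X)\subset\bd U'$ is a repeller for $f^p$, and it has the same dimension as $X$. Every remaining component $U'$ of the basin is mapped into $U$ by an iterate of $f$, so it is covered by the second assertion of Theorem~B, because conformal maps preserve Hausdorff dimension.
\end{proof}

\end{document}
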